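\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\td}{\mathsf{td}}
\newcommand{\anc}{\mathsf{anc}}
\newcommand{\desc}{\mathsf{desc}}
\newcommand{\hgt}{\mathsf{height}}
\newcommand{\Dt}{\mathbb{D}}
\newcommand{\tdict}{\delta_{\mathrm{t}}}
\newcommand{\mdict}{\delta_{\mathrm{s}}}
\newcommand{\wh}[1]{\widehat{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Fully dynamic elimination forests via twin subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen et al.~[SODA 2021] proved that a minimum-height elimination forest of a graph of treedepth at most $d$ can be maintained under edge insertions and deletions in worst-case time $2^{\Oh(d^2)}$. We give a short proof of this theorem. It rests on one observation: among $d$ connected vertex sets with a common neighborhood, at least one is exactly the vertex set of a subtree in any given recursively optimal elimination forest of height at most $d$. A further set with the same neighborhood and treedepth can be attached next to that subtree at no cost.

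The method also gives short proofs of their data structures for long paths and long cycles, and of their $d^{\Oh(d)}$ bound on the size of minimal obstructions for treedepth $d$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{dynamic graph} has a fixed set of $n$ vertices and an edge set that changes by single insertions and deletions. For a parameterized problem on such a graph, one would like to keep the answer up to date in time that depends on the parameter, and little or not at all on $n$. Alman et al.~\cite{AMV} achieved this for a range of problems. A general way to obtain such results is to maintain a decomposition of the graph; see~\cite{Korhonen,Detours} for recent examples based on treewidth, with update times polylogarithmic in $n$. For treedepth, the dependence on $n$ can be avoided altogether.

\paragraph*{Dynamic treedepth.}
An \emph{elimination forest} of a graph $G$ is a rooted forest on $V(G)$ in which every edge of $G$ joins a vertex to one of its ancestors. The least height of such a forest is the \emph{treedepth} $\td(G)$. Dvo\v{r}\'ak, Kupec, and T\r{u}ma~\cite{DKT} showed how to maintain an elimination forest of height at most $d$ with update time non-elementary in $d$. Chen et al.~\cite{Chen} brought this down to the parameter dependence of the static algorithm of Reidl et al.~\cite{Reidl}. Our purpose is to give a simpler proof of their theorem.

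\begin{theorem}[{\cite[Theorem 1.1]{Chen}}]\label{thm:td}
For every $d\geq 1$, one can maintain a minimum-height elimination forest of a dynamic $n$-vertex graph of treedepth at most $d$ with worst-case update time $2^{\Oh(d^2)}$ and $\Oh(dn)$ memory. An insertion that would raise the treedepth above $d$ is detected and refused.
\end{theorem}

The proof is contained in Sections~\ref{sec:cores} and~\ref{sec:data}. Its only external ingredient is the static algorithm of~\cite{Reidl}, which is a black box in~\cite{Chen} as well.

\paragraph*{Detecting paths and cycles.}
Chen et al.\ applied their structure to the \textsc{Long Path} and \textsc{Long Cycle} problems in graphs of arbitrary treedepth. The simplification carries over to both applications.

\begin{theorem}[{cf.~\cite[Theorem 1.2]{Chen}}]\label{thm:paths}
Fix $k$, and let $G$ be a dynamic $n$-vertex graph. Assume a dictionary on the edges of $G$ with amortized operation time $\tdict$ and memory $\mdict$. Then with $k^{\Oh(1)}n+\mdict$ memory one can maintain
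\begin{itemize}[nosep]
\item whether $G$ has a path on $k$ vertices, in amortized update time $2^{\Oh(k^2)}+\Oh(\tdict)$; and
\item whether $G$ has a cycle on at least $k$ vertices, in amortized update time $2^{\Oh(k^2)}+\Oh(\tdict+k\log n)$.
\end{itemize}
\end{theorem}

Each of these bounds is at least as good as its counterpart in~\cite{Chen}. For cycles the first term there is $2^{\Oh(k^4)}$. Its improvement to $2^{\Oh(k^2)}$ is due to Bria\'nski et al.~\cite{Brianski}, whose bound on treedepth we use.

\paragraph*{Techniques and earlier work.}
We keep the outline of an update from~\cite{Chen}: select a small top part of the forest, decompose it from scratch, and reattach the remaining subtrees in batches. Moving batches of equivalent siblings goes back to~\cite{DKT}. What is new is the choice of the top part and the proof of correctness, which is where the difficulty of~\cite{Chen} lies. Appendix~\ref{app:intro} compares the two proofs and discusses related arguments from kernelization.

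\paragraph*{Organization.}
Section~\ref{sec:overview} explains the idea and Section~\ref{sec:prelims} fixes notation. Theorem~\ref{thm:td} is proved in Sections~\ref{sec:cores} and~\ref{sec:data}, and a reader interested only in that theorem may stop there. Section~\ref{sec:obstructions} treats obstructions. Sections~\ref{sec:paths}--\ref{sec:postponing} prove Theorem~\ref{thm:paths}.

\section{Overview}\label{sec:overview}

Call two connected vertex sets \emph{twins} if they have the same neighborhood and the same treedepth. Suppose that a set $C$ has $d$ twins. Delete $C$ and take any recursively optimal elimination forest of the rest, of height at most $d$. Let $m$ be the deepest neighbor of $C$. The ancestors of $m$ miss one of the twins, and this twin must then be precisely a subtree hanging from $m$. So $C$ can be put back as a sibling of that subtree, and no other subtree changes its height or its neighborhood.

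To update an edge $uv$, we walk down the current forest. From each class of twin subtrees we keep those that contain $u$ or $v$, together with $d$ others, and we continue inside the kept ones. This leaves $2^{\Oh(d^2)}$ vertices, on which we run the static algorithm. We then put the discarded subtrees back \emph{from the deepest to the shallowest}. When the turn of a subtree comes, its $d$ kept twins have already been restored in full, so the previous paragraph applies. Thus we never need to know anything about a partly pruned subtree.

This order matters only for the proof. The algorithm moves each class of discarded twins at once, by changing one pointer.

\section{Preliminaries}\label{sec:prelims}

\paragraph*{Graphs.}
Graphs, paths, and cycles are simple, and we identify a connected component with its vertex set. For $C\subseteq V(G)$, the set $N_G(C)$ consists of the vertices outside $C$ that have a neighbor in $C$. A \emph{piece} of $G$ is a non-empty set $C$ such that $G[C]$ is connected. Its \emph{type} is the pair $(N_G(C),\td(G[C]))$. Distinct pieces of the same type are \emph{twins}. A piece $C$ is a component of $G-N_G(C)$, so twins are disjoint and non-adjacent.

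\paragraph*{Forests.}
For a vertex $u$ of a rooted forest $F$, we write $\anc_F(u)$ and $\desc_F(u)$ for its ancestors and descendants, both including $u$, and $F_u$ for the subtree rooted at $u$. The \emph{depth} of $u$ is $|\anc_F(u)|$, and $\hgt(F)$ is the largest depth. We regard the roots as children of a symbol $\bot$, which is not a vertex, and put $\anc_F(\bot)=\emptyset$. By convention, the deepest vertex of the empty set is $\bot$. To \emph{attach} a tree \emph{below} $m$ is to make its root a child of $m$.

\paragraph*{Elimination forests and treedepth.}
As in~\cite{Chen}, an elimination forest $F$ of $G$ is \emph{recursively optimal} if for every vertex $u$, the set $\desc_F(u)$ is a piece and $\td(G[\desc_F(u)])=\hgt(F_u)$. Such a forest has height $\td(G)$. The \emph{type} of its vertex $u$ is the type $(S,h)$ of the piece $\desc_F(u)$. Here $S$ consists of proper ancestors of $u$. If $u$ has a parent $p\neq\bot$, then $p\in S$, because $\desc_F(p)$ is connected. Hence the parent of $u$ is the deepest vertex of $S$, and vertices of equal type are siblings.

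Reidl et al.~\cite{Reidl} showed that whether an $n$-vertex graph has treedepth at most $d$ can be decided deterministically in time $2^{\Oh(d^2)}n$. We use this in the following form.

\begin{lemma}\label{lem:static}
Given an $n$-vertex graph $G$ and $d$, in time $2^{\Oh(d^2)}n^{\Oh(1)}$ one can decide whether $\td(G)\leq d$ and, if so, find a recursively optimal elimination forest of $G$.
\end{lemma}
\begin{proof}
If $\td(G)\leq d$, then in each component try all vertices to find one whose deletion lowers the treedepth of that component. Make it a root and recurse on the rest of the component.
\end{proof}

\paragraph*{Model of computation.}
We work in the word RAM model, and dynamic graphs are initially edgeless. Memory bounds count the words stored between updates. An update also uses scratch space bounded by its running time, as do the updates of~\cite{Chen}.

\section{Twin cores}\label{sec:cores}

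Fix $d\geq 1$. The following lemma is the combinatorial content of Theorem~\ref{thm:td}.

\begin{lemma}\label{lem:twin}
Let $C$ be a piece of a graph $H$ that has at least $d$ twins. Let $F$ be a recursively optimal elimination forest of $H-C$ of height at most $d$, and let $T$ be a recursively optimal elimination tree of $H[C]$. Then attaching $T$ below a deepest vertex of $N_H(C)$ in $F$ gives a recursively optimal elimination forest of $H$. Its height is that of $F$, and every vertex of $F$ keeps its type.
\end{lemma}
\begin{proof}
Let $S=N_H(C)$ and let $m$ be a deepest vertex of $S$ in $F$. The twins of $C$ are disjoint and none contains $m$, while $m$ has at most $d-1$ proper ancestors. So some twin $W$ avoids $\anc_F(m)$.

The set $W$ meets $\desc_F(z)$ for some child $z$ of $m$. This is clear if $m=\bot$, and otherwise it holds because $W$ contains a neighbor of $m$. Now $W$ is connected and avoids $N_{H-C}(\desc_F(z))\subseteq\anc_F(m)$, so $W\subseteq\desc_F(z)$. Conversely, $\desc_F(z)$ is connected and, by the choice of $m$, avoids $S=N_H(W)$. Therefore
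\[
\desc_F(z)=W .
\]
It follows that $S\subseteq\anc_F(m)$ and $\hgt(F_z)=\td(H[W])=\hgt(T)$. Hence attaching $T$ below $m$ gives an elimination forest of $H$, and changes the height neither of $F$ nor of any subtree $F_w$.

Consider a vertex $w$ of $F$. If $w\notin\anc_F(m)$, then its set of descendants is unchanged and has no neighbor in $C$. If $w\in\anc_F(m)$, then this set gains $C$. It stays connected, since $m\in N_H(C)$. It keeps its neighborhood, since it already contained $W$. It also keeps its treedepth, which can neither decrease nor exceed the height of the subtree.
\end{proof}

A twin core is a set from which the graph can be regrown by this lemma. The definition involves a set $L$, inside which updates will take place.

\begin{definition}\label{def:core}
Let $L\subseteq K\subseteq V(H)$. We call $K$ a \emph{twin core} of $(H,L)$ if the components of $H-K$ can be ordered as $C_1,\ldots,C_t$ so that each $C_i$ has at least $d$ twins contained in $V_{i-1}\setminus L$, where
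\[
V_i=K\cup C_1\cup\dots\cup C_i .
\]
When $L$ is irrelevant, we speak of a twin core of $H$.
\end{definition}

Changing edges with both endpoints in $L$ affects neither the pieces that avoid $L$ nor their types. Hence \emph{a twin core of $(H,L)$ remains one after any such change}.

\begin{lemma}\label{lem:extend}
Let $K$ be a twin core of $H$, and let $F^K$ be a recursively optimal elimination forest of $H[K]$ of height at most $d$. For every component $C$ of $H-K$, attach a recursively optimal elimination tree of $H[C]$ below the deepest vertex of $N_H(C)$ in $F^K$. The result $\wh F$ is a recursively optimal elimination forest of $H$ of height at most $d$. Every vertex of $K$ has the same type in $(H,\wh F)$ as in $(H[K],F^K)$.
\end{lemma}
\begin{proof}
For $i=1,\ldots,t$, apply Lemma~\ref{lem:twin} to the piece $C_i$ of $H[V_i]$. Its twins in $V_{i-1}$ are also its twins in $H[V_i]$, and no step changes the depth of a vertex of $K$.
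\end{proof}

\section{Data structure}\label{sec:data}

\paragraph*{Description of the data structure.}
Let $F$ be a recursively optimal elimination forest of $G$ of height at most $d$. The structure $\Dt[F,G]$ has a record for each vertex and one for $\bot$. The children of $p\in V(G)\cup\{\bot\}$ are grouped by type into non-empty \emph{buckets}, which are \emph{owned} by $p$. A bucket stores its type, a pointer to its owner, and a doubly linked list of its members. The record of $p$ stores:
\begin{itemize}[nosep]
\item the list of buckets owned by $p$, of which there are at most $d2^d$;
\item the list of edges of $G$ that join $p$ to its ancestors; and
\item if $p\neq\bot$, pointers to the bucket containing $p$ and to the position of $p$ in it.
\end{itemize}
The parent of a vertex is thus available in constant time. There are at most $n$ buckets, and a type or an edge list takes $\Oh(d)$ words, so the memory is $\Oh(dn)$. The edgeless graph needs a single bucket and is initialized in time $\Oh(n)$.

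\paragraph*{Extracting cores.}
To find a twin core, we take $d$ members of each bucket.

\begin{lemma}\label{lem:extract}
Given $\Dt[F,G]$ and $L\subseteq V(G)$, one can compute a twin core $K$ of $(G,L)$, and the graph $G[K]$, in time $(2^d+|L|)^{\Oh(d)}$. The set $K$ is closed under taking ancestors in $F$.
\end{lemma}
\begin{proof}
Let $A$ be the set of all ancestors of vertices of $L$. Start by visiting $\bot$. When visiting $p$, select its children in $A$, and from each of its buckets select the first $d$ members outside $A$, or all of them if there are fewer. Then visit the selected children. Let $K$ be the set of all selected vertices. Each visit inspects at most $|L|+d^22^d$ children and $F$ has height at most $d$, which gives the time bound. The edges of $G[K]$ are those stored at the vertices of $K$.

The components of $G-K$ are the sets $\desc_F(a)$, where $a$ is unselected and its parent was visited. Order them by non-increasing depth of $a$, and let $C_i=\desc_F(a)$. From the bucket of $a$ we selected $d$ vertices $b\notin A$. For each of them, $\desc_F(b)$ is a twin of $C_i$ that avoids $L$. Every component of $G-K$ that meets $\desc_F(b)$ is rooted deeper than $a$, so it precedes $C_i$. Hence $\desc_F(b)\subseteq V_{i-1}\setminus L$.
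\end{proof}

\paragraph*{Updates.}
It remains to combine Lemmas~\ref{lem:extend} and~\ref{lem:extract}.

\begin{proof}[Proof of Theorem~\ref{thm:td}]
Let $H$ arise from $G$ by inserting or deleting an edge $uv$. We proceed in four steps.
\begin{enumerate}[itemsep=2pt]
\item \emph{Extract.} Apply Lemma~\ref{lem:extract} with $L=\{u,v\}$. The resulting set $K$ has size $2^{\Oh(d^2)}$ and is also a twin core of $H$.
\item \emph{Solve.} Apply Lemma~\ref{lem:static} to $H[K]$. If $\td(H[K])>d$, then $\td(H)>d$ and we refuse the update. Otherwise let $F^K$ be the forest found.
\item \emph{Detach.} Remove the vertices of $K$ from their buckets and discard the buckets that become empty. Call the remaining buckets owned by $K\cup\{\bot\}$ \emph{loose}.
\item \emph{Rebuild.} Give $K\cup\{\bot\}$ fresh records, and store each edge of $H[K]$ at its deeper endpoint in $F^K$. Hand each loose bucket, say of type $(S,h)$, to the deepest vertex of $S$ in $F^K$. Finally, for each $w\in K$, compute its type in $(H[K],F^K)$ and add $w$ to the bucket of that type owned by its parent in $F^K$, creating the bucket if needed.
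\end{enumerate}
No edge incident with a vertex outside $K$ has changed, and in $F$ the type of a vertex determines its parent. So after Step~3 the following holds.
\begin{itemize}
\item[$(\star)$] The loose buckets have distinct types. Their members are the roots of recursively optimal elimination trees of the components of $H-K$. For the vertices of these trees, the stored types are their types in $H$, and the stored edges are the edges of $H$ not contained in $K$.
\end{itemize}
Given $(\star)$, Step~4 builds the forest $\wh F$ of Lemma~\ref{lem:extend}. By that lemma, $\wh F$ is recursively optimal and of height at most $d$, and the types computed for $K$ are correct. So the outcome is $\Dt[\wh F,H]$.

There are at most $d2^d(|K|+1)$ loose buckets, and moving a bucket does not touch its members. Hence every step takes time $2^{\Oh(d^2)}|K|^{\Oh(1)}=2^{\Oh(d^2)}$.
\end{proof}

\section{Obstructions for treedepth}\label{sec:obstructions}

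A graph is a \emph{minimal obstruction for treedepth $d$} if it has treedepth above $d$ and none of its proper induced subgraphs does. Twin cores bound the size of such a graph by $2^{\Oh(d^2)}$. To recover the better bound of Chen et al., we use their marking rule, but delete only one subtree.

\begin{theorem}[\cite{Chen}]
A minimal obstruction $G$ for treedepth $d\geq 2$ has $d^{\Oh(d)}$ vertices.
\end{theorem}
\begin{proof}
By minimality, $G$ is connected and has a recursively optimal elimination tree $F$ of height $d+1$. Fix a vertex $p$. For all $x,y\in\anc_F(p)$, possibly equal, consider the children $b$ of $p$ with $x,y\in N_G(\desc_F(b))$. Mark $d$ of them with the tallest subtrees, or all if there are fewer. It suffices to show that every child is marked, for then $p$ has at most $d(d+1)^2$ children.

Suppose that a child $a$ is unmarked. Let $C=\desc_F(a)$ and $S=N_G(C)$, so $p\in S$. Take an elimination forest $F'$ of $G-C$ of height at most $d$, and let $m$ be a deepest vertex of $S$ in $F'$. Let $y\in S$. Among the $d$ sets $\desc_F(b)$ with $b$ marked for $m,y$, some set $W$ avoids $\anc_{F'}(m)$. As in Lemma~\ref{lem:twin}, $W\subseteq\desc_{F'}(z)$ for a child $z$ of $m$. Since $y$ has a neighbor in $W$ and is not deeper than $m$, we get $y\in\anc_{F'}(m)$. Moreover, $\hgt(F'_z)\geq\td(G[W])\geq\hgt(F_a)$. So attaching $F_a$ below $m$ yields an elimination forest of $G$ of height at most $d$, a contradiction.
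\end{proof}

\section{Maintaining long paths}\label{sec:paths}

Fix $k\geq3$ and put $d=k$. A cycle is \emph{long} if it has at least $k$ vertices. We now enlarge twin cores so that they reveal whether an insertion creates a long cycle.

A \emph{route} is a triple $(x,y,j)$, where $x,y$ are distinct vertices and $1\leq j\leq k$. A piece $C$ of $H$ \emph{offers} this route if $x,y\in N_H(C)$ and some $x$-$y$ path has at least $j$ internal vertices, all of them in $C$. A twin core of $(H,L)$ is \emph{strong} if the order in Definition~\ref{def:core} can be chosen so that, in addition, every route offered by $C_i$ is offered by at least $d+|N_H(C_i)|$ twins of $C_i$ contained in $V_{i-1}\setminus L$. This property also survives changes to edges inside $L$.

\begin{lemma}\label{lem:reroute}
Let $K$ be a strong twin core of $H$, and let $U$ be a piece that meets $K$ and has $|N_H(U)|<d$. Let $x,y\in K$ and $j\leq k$. If some $x$-$y$ path has at least $j$ internal vertices, all of them in $U$, then $H[K]$ contains such a path.
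\end{lemma}
\begin{proof}
Choose such a path $P$ within $V_i$ for the least possible $i$, and subject to this with the fewest vertices in $C_i$. Suppose that $i\geq1$ and let $S=N_H(C_i)$. Let $Q$ be a maximal subpath of $P$ inside $C_i$, say with $s$ vertices, and let $x',y'\in S$ be the vertices before and after it. At least $d+|S|$ twins of $C_i$ in $V_{i-1}$ offer $(x',y',\min(s,k))$.

These twins and $C_i$ are distinct components of $H-S$. The graph $P-S$ has at most $|S|+1$ components, one of which is $Q$, so $P$ meets at most $|S|$ of the twins. Fewer than $d$ of them meet $N_H(U)$. Hence one of them, $W$, avoids both $P$ and $N_H(U)$. The connected set $U$ meets both $C_i$ and $K$, so it contains a vertex of $S=N_H(W)$, and therefore $W\subseteq U$. Replacing $Q$ by a path on at least $\min(s,k)$ vertices of $W$ contradicts the choice of $P$.
\end{proof}

\paragraph*{Maintaining routes.}
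We augment $\Dt[F,G]$ with what~\cite{Chen} calls \emph{mugs}. For each bucket and each route offered by the descendant set of one of its members, a mug is a doubly linked list of all the members with this property. Each vertex points to its positions in the mugs. This takes $k^{\Oh(1)}$ memory per vertex.

In Lemma~\ref{lem:extract}, we additionally select from each mug the first $2d$ members outside $A$, or all if there are fewer. As $|N_G(C_i)|<d$, the same proof shows that $K$ is a strong twin core. For $|L|\leq k$, a visit selects $2^{\Oh(k)}$ children, so extraction takes time $2^{\Oh(k^2)}$.

In Step~3 the vertices of $K$ leave their mugs, and in Step~4 the mugs move with their buckets. Vertices outside $K$ keep their routes. For $w\in K$, Lemmas~\ref{lem:extend} and~\ref{lem:reroute}, the latter with $U=\desc_{\wh F}(w)$, show that $\desc_{\wh F}(w)$ offers the same routes in $H$ as $\desc_{F^K}(w)$ does in $H[K]$. We compute these routes with the algorithm of Fomin et al.~\cite{Fomin}, which decides deterministically in time $2^{\Oh(\ell)}N^{\Oh(1)}$ whether two given vertices of an $N$-vertex graph are joined by a path on at least $\ell$ vertices. We then add $w$ to the corresponding mugs. An update still takes time $2^{\Oh(k^2)}$.

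\paragraph*{The cycle test.}
Suppose that $H-uv$ has no long cycle and $K$ is a strong twin core of $H$ containing both ends of the edge $uv$. Then $H$ has a long cycle if and only if it has a $u$-$v$ path with at least $k-2$ internal vertices. By Lemma~\ref{lem:reroute}, with $U$ the component of $H$ containing $u$, we can decide this by running the algorithm of~\cite{Fomin} on $H[K]$. We call this the \emph{cycle test}.

\begin{lemma}\label{lem:path}
For $k\geq2$, one can maintain a dynamic graph $G$ with no path on $k$ vertices, refusing exactly the insertions that create one, with update time $2^{\Oh(k^2)}$ and memory $k^{\Oh(1)}n$.
\end{lemma}
\begin{proof}
Let $G^+$ be $G$ with a universal vertex added. Then $G$ has a path on $k$ vertices if and only if $G^+$ has a cycle on at least $k+1$ vertices. Store $G^+$ in the augmented structure with parameter $k+1$; initially it is a star, rooted at its center. Upon an insertion, run the cycle test after Step~1. If it finds no cycle, then a depth-first search forest of the new graph $G$ is an elimination forest of height less than $k$. So $\td(G^+)\leq k$ and Step~2 does not refuse.
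\end{proof}

\section{The cycle detection data structure}\label{sec:cycles}

A \emph{block} is a maximal $2$-connected subgraph or a bridge with its endpoints. Two blocks share at most one vertex. Bria\'nski et al.~\cite{Brianski} proved that the treedepth of a $2$-connected graph is at most the length of its longest cycle. So every block without a long cycle has treedepth at most $d=k$. Note also that in a block, a piece with a twin has at least two neighbors, because its neighborhood separates it from that twin.

\begin{lemma}\label{lem:cycle}
For $k\geq3$, one can maintain a dynamic graph $G$ with no long cycle, refusing exactly the insertions that create one, with update time $2^{\Oh(k^2)}+\Oh(k\log n)$ and memory $k^{\Oh(1)}n$.
\end{lemma}
\begin{proof}
Following~\cite{Chen}, we keep one augmented structure per block, and a spanning forest $\Upsilon$ with one tree per component of $G$. A cut-vertex has a separate record in each of its blocks, so there are at most $2n$ vertex records. Types, routes, and edges refer to vertices by their names in $G$. Step~4 needs to translate names into records only for vertices of $K$, which it does by scanning $K$.

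The edges of $G$ are kept in a balanced search tree. Each edge is linked both ways with the record that stores it, and Step~4 renews these links for the edges of $H[K]$. Given an edge, we can therefore find its block, and the records of its endpoints in that block, in time $\Oh(k+\log n)$ by following parent pointers. The forest $\Upsilon$ is kept in dynamic trees~\cite{ST}, which support linking, cutting, rerooting, and parent and root queries in time $\Oh(\log n)$, using $\Oh(n)$ memory.

\smallskip\noindent\textbf{Insert.}
If $u$ and $v$ lie in different trees of $\Upsilon$, link them and create the block $uv$. Otherwise reroot at $u$ and follow at most $k$ parents from $v$, to find the $u$-$v$ path $P$ in $\Upsilon$. If $P$ has at least $k$ vertices, refuse.

Otherwise, let $B_1,\ldots,B_\ell$ be the blocks that contain edges of $P$. They overlap only in vertices of $P$. The insertion merges them into the block $H=(B_1\cup\dots\cup B_\ell)+uv$ and affects no other block. For each $j$, extract a strong twin core $K_j$ of $(B_j,V(P)\cap V(B_j))$. A vertex of $B_j$ outside $P$ has the same incident edges in $H$ as in $B_j$. So, by concatenating the orders, $K=K_1\cup\dots\cup K_\ell$ is a strong twin core of $H$.

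Run the cycle test and refuse if it finds a long cycle. Otherwise $\td(H)\leq d$. Perform Step~2 on $H[K]$, Step~3 in each $B_j$, and Step~4 with all the loose buckets together. A loose bucket of type $(S,h)$ has $|S|\geq2$, so those from different blocks have different types, and $(\star)$ holds.

\smallskip\noindent\textbf{Remove.}
If the block $B$ of $uv$ is a single edge, discard it and cut $uv$ from $\Upsilon$. Otherwise $H=B-uv$ is connected. Extract a strong twin core of $(B,\{u,v\})$. By Lemma~\ref{lem:reroute} it contains a $u$-$v$ path $P$ of $H$, which we find by a search. As $P+uv$ is a cycle, $P$ has fewer than $k$ vertices. If $uv$ belongs to $\Upsilon$, replace it by an edge of $P$ that joins the two resulting trees.

Now extract a strong twin core $K$ of $(B,V(P))$, and hence of $(H,V(P))$, with order $C_1,\ldots,C_t$. Every cut-vertex of $H$ separates $u$ from $v$, so it lies on $P$. Thus a piece that avoids $P$ lies, together with its neighbors, in a single block of $H$. Since $|N_H(C_i)|=|N_B(C_i)|\geq2$, only one block contains $N_H(C_i)$. That block contains $C_i$ and all its twins that avoid $P$. Consequently, $K\cap V(B')$ is a strong twin core of every block $B'$ of $H$.

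We claim that the graphs $B'[K\cap V(B')]$ are the blocks of $H[K]$. If $B'$ is a single edge, it contains no $C_i$, so it lies in $H[K]$. Otherwise, delete the sets $C_i$ from $B'$ in decreasing order of $i$. Each deletion preserves $2$-connectivity. Indeed, for any remaining vertex $z$, some remaining twin of $C_i$ avoids $z$, and a walk through $C_i$ can be diverted through that twin. So $B'[K\cap V(B')]$ is $2$-connected. As every block of $H[K]$ lies in a block of $H$, the claim follows.

We therefore perform Step~3 and compute the blocks of $H[K]$. Each loose bucket, of type $(S,h)$, is assigned to the block containing $S$. Then $(\star)$ holds for each block $B'$ of $H$, and we perform Steps~2 and~4 for each separately.

\smallskip
Either update makes $\Oh(k)$ operations on $\Upsilon$ and on the search tree. All other work takes time $2^{\Oh(k^2)}$.
\end{proof}

\section{Postponing insertions and the main applications}\label{sec:postponing}

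As in~\cite{Chen}, the restrictions in Lemmas~\ref{lem:path} and~\ref{lem:cycle} are lifted by the technique of Eppstein et al.~\cite{Eppstein}.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
We may assume $k\geq2$ for paths and $k\geq3$ for cycles. Split the edges of $G$ between a subgraph $G'$, kept in the structure of Lemma~\ref{lem:path} or Lemma~\ref{lem:cycle}, and a queue $Q$. The dictionary records where each edge is and, for an edge of $Q$, its predecessor and successor. An inserted edge is appended to $Q$. A deleted edge is removed from $Q$ or from $G'$. After each update, we move edges from the front of $Q$ to $G'$ until $Q$ is empty or an insertion is refused.

If $Q$ is empty, then $G=G'$ does not contain the sought path or cycle. Otherwise the refusal shows that $G$ does. Each update causes at most one refusal, and each inserted edge is moved at most once. So an update costs amortized $\Oh(1)$ operations on the dictionary and on $G'$.
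\end{proof}

\section{Conclusions}

We derived the dynamic treedepth theorem from a single rule, that a piece with $d$ twins can be attached beside one of them. The simplicity has one cost. Our cores are bounded by $2^{\Oh(d^2)}$, whereas those of~\cite{Chen} have size $d^{\Oh(d)}$. This makes no difference to Theorems~\ref{thm:td} and~\ref{thm:paths}. However, a static algorithm with parameter dependence $2^{o(d^2)}$ would at once speed up the structure of~\cite{Chen}, and would not by itself speed up ours.

\appendix

\section{Additional material for the introduction}\label{app:intro}

\paragraph*{Related arguments in kernelization.}
Pruning surplus equivalent siblings is a standard operation on trees of bounded height~\cite{GH}, and it underlies~\cite{DKT}. Giannopoulou et al.~\cite{GJLS} delete components and embed them again into a decomposition of the reduced graph without increasing its height. Eiben et al.~\cite{Eiben} group components by neighborhood and treedepth, and keep boundedly many from each group. Lemma~\ref{lem:twin} belongs to this family of reduction rules. The point we exploit is that a twin reappears as an entire subtree, so recursive optimality and all stored types are preserved along with the height.

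\paragraph*{Comparison with Chen et al.~\cite{Chen}.}
In a core of~\cite{Chen}, every set of at most two neighbors of a discarded subtree must be shared by many kept siblings of at least the same height. The core is then compared with the whole graph in one step. Since the kept siblings have themselves been pruned, three inductions are needed to show that a pruned subtree retains its neighborhood, its connectivity, and its treedepth. An argument with disjoint paths puts the neighbors of a discarded subtree on one branch of the new forest. Restricted augmentations account for the modified edge, and a sibling substitution property controls the heights.

In our proof, restoring the deepest subtrees first makes the three inductions unnecessary. The identity $\desc_F(z)=W$ replaces both the disjoint paths and sibling substitution. Choosing twins that avoid $L$ makes the modified edge irrelevant. Finally, Definition~\ref{def:core} does not mention the old forest. This is why Lemma~\ref{lem:extend} also covers the merging and splitting of blocks, which need their own lemmas in~\cite{Chen}.

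The buckets, the mugs, the outline of an update, the exchange of subpaths between siblings, and the use of one structure per block together with a spanning forest are all taken from~\cite{Chen}.

\end{document}
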